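# A Sharp Hierarchy for Regret Minimization with Finitely Many Arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a structured bandit problem, the algorithm knows a set that contains the vector of mean payoffs. Logarithmic regret is always achievable, and some sets allow bounded regret. Lattimore and Munos (2014) asked whether the optimal regret can lie strictly between the two. We prove that it cannot, and we characterize the sets that allow bounded regret. We also settle their "ambiguous case" for all σ-compact sets, where the answer turns on the existence of a perfect subset.

We then classify problems with $k$ arms and arbitrary feedback, including nonparametric models and partial monitoring. Under a finiteness condition on KL-divergences, the optimal instance-specific regret is, up to an arbitrarily slowly growing factor, one of
$$t,\quad \ln t,\quad \ln\ln t,\quad\dots,\quad \underbrace{\ln\cdots\ln}_{k-1}\,t,\quad 1 .$$
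Each of these rates occurs, and the finiteness condition cannot be dropped. For σ-compact problems, the number of logarithms is given by a rank of Cantor–Bendixson type, defined by a derivative on sets of arms.

## 1. Introduction

A stochastic bandit algorithm repeatedly chooses one of $k$ arms. Its *regret* is the expected payoff it loses relative to the best arm. When the arms are unrelated, the optimal regret after $t$ rounds is of order $\ln t$ [18].

In many applications the arms are related, so that playing one teaches us about the others. The *structured bandit problem* models this by a known set $\Theta\subset\mathbb R^k$ containing the vector of mean payoffs. Structure can reduce the coefficient of $\ln t$ [11]. It can even make the regret bounded [5, 19], when the best arm itself supplies the evidence that it is best.

These two behaviors leave a wide range of rates unaccounted for. Lattimore and Munos [19, Section 8] raised the first of the following questions.

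- Is there a structured bandit problem whose optimal regret is between bounded and logarithmic? Which problems allow bounded regret? Which rates are possible if the feedback is arbitrary?

**Our contributions.** We measure rates as Kleinberg and Slivkins [16] do.

**Definition 1.1.** A problem is *$f$-tractable* if some algorithm has regret $O_\theta(f(t))$ on every instance $\theta$. The constant may depend on $\theta$.

Call $\theta\in\Theta\subset\mathbb R^k$ *hard in $\Theta$* if some $\lambda\in\Theta$ agrees with $\theta$ on all optimal arms of $\theta$ and has $\max_a\lambda_a>\max_a\theta_a$. A set is *σ-compact* if it is a countable union of compact sets.

**Theorem 1.2.** *For every $\Theta\subset\mathbb R^k$, the structured bandit problem satisfies one of the following.*

- *It is $1$-tractable, even with arbitrary $1$-sub-Gaussian noise.*
- *It is not $f$-tractable for any $f\in o(\ln t)$, even with standard Gaussian noise.*

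*The first case holds if and only if $\Theta$ is contained in a σ-compact set in which no instance is hard.*

It is not enough that $\Theta$ itself has no hard instance; Section 7 gives an example.

Next we allow arbitrary feedback. An instance now assigns to each arm a mean payoff and a distribution of observations, and the observations need not reveal the payoff. We call a problem *regular* if it is an increasing union of countably many subclasses, on each of which the pairwise KL-divergences are bounded. Regular problems include all problems with:

- nondegenerate Gaussian observations;
- fully supported distributions on a finite alphabet; or
- densities bounded above and away from zero by instance-dependent constants.

Write $L_0(t)=t$, $L_{d+1}(t)=\max\{1,\ln L_d(t)\}$ and $L_\infty(t)=1$.

**Theorem 1.3.** *Every regular problem with $k$ arms has a rank $d\in\{0,1,\dots,k-1,\infty\}$ with the following properties. The problem is $f$-tractable for every $f\in\omega(L_d)$. If $d<\infty$, it is not $f$-tractable for any $f$ with $\liminf_t f(t)/L_d(t)=0$. For $k\ge2$, each of these ranks occurs.*

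So no regular problem has optimal regret $\sqrt{\ln t}$, $(\ln\ln t)^2$ or $\ln^2t$. On the other hand, three arms and three instances suffice for optimal regret of order $\ln\ln t$. Such rates require hidden payoffs:

**Theorem 1.4.** *A regular problem whose payoffs are observed and have finite variance either has rank $1$ or is $1$-tractable.*

Both theorems fail without regularity.

**Theorem 1.5.** *For each $\alpha\in(0,1)$ there is a problem with two arms, two instances and observed payoffs in $[0,1]$ that is $(\ln t)^\alpha$-tractable, but not $f$-tractable for any $f\in o((\ln t)^\alpha)$.*

**Connection to point-set topology.** Kleinberg and Slivkins [16] proved a gap between $\ln t$ and $\sqrt t$ for Lipschitz bandits. Their idea was to read the regret off the Cantor–Bendixson process, which removes isolated points until either nothing or a perfect set remains. Two similar processes appear in this paper.

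First, we run an analogous process on the set of arms. For an instance $\theta$ and a set $W\subset[k]$, define the *derivative*
$$\partial_\theta(W)=\{b:\ b\text{ is optimal in every instance whose observations on }W\text{ are distributed as in }\theta\}.$$
These are the arms for which $W$ can vouch. The *rank of $\theta$* is $\sup\{d:\partial_\theta^d([k])\ne\emptyset\}$.

Define the distance between two instances as the largest total variation distance on any arm, plus $1$ if their sets of optimal arms differ. Countable problems are σ-compact in this pseudometric. So are problems whose distributions and mean payoffs depend continuously on a parameter in a σ-compact space.

**Theorem 1.6.** *The rank $d$ of a regular σ-compact problem is the smallest rank of its instances. If the problem is compact, it is $L_d$-tractable.*

Intuitively, $n$ samples from $W$ justify exponentially many plays of the arms in $\partial_\theta(W)$. Each nonempty derivative therefore adds one logarithm to the regret bound. If the process reaches a nonempty kernel, the arms of the kernel vouch for each other indefinitely.

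Second, following their idea, we run a transfinite process on the set of instances. Lattimore and Munos call an instance *ambiguous* if it is neither hard nor covered by their sufficient condition for bounded regret. They obtain bounded regret on many such instances [19, Appendix A]. The next theorem says exactly how far this can go.

**Theorem 1.7.** *Let $\Theta\subset\mathbb R^k$ be σ-compact, let $H$ be its set of hard instances, and let the noise be standard Gaussian.*

*(a) Let $G\subset\Theta$. Some algorithm has regret $O_\theta(\ln t)$ on $\Theta$ and bounded regret on $G$ if and only if $G$ lies in a σ-compact subset of $\Theta\setminus H$.*

*(b) One can take $G=\Theta\setminus H$ if and only if there is no nonempty compact perfect set $P\subset\Theta$ in which both $H$ and its complement are dense.*

For example, if $\Theta$ is semi-algebraic, then so is $\Theta\setminus H$, and one algorithm has bounded regret on all instances that are not hard. Part (b) rests on the following classical fact (cf. [15]), which we prove in Appendix A.

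**Lemma 1.8.** *Let $H$ be a subset of a compact metric space $X$. Then $X\setminus H$ is σ-compact, or $X$ has a nonempty compact perfect subset in which both $H$ and its complement are dense.*

**Accessing the problem.** Our algorithms access the problem only through a sequence of finite lists of statistical tests. The set of instances need not be measurable. We make no claim about computational efficiency.

**Related work and discussion.** The closest work is that of Lattimore and Munos [19], which builds on [2, 5]. Later papers give further sufficient conditions for bounded regret, with converses for finite or discrete classes [12, 14, 22].

A separate line of work, following Graves and Lai [11], studies the optimal coefficient of $\ln t$ [6, 8, 10, 17, 23]. When that coefficient is zero, it does not determine the order of the regret. Most of this work assumes a unique optimal arm. That assumption hides our hierarchy, since an instance with a unique optimal arm has rank $0$, $1$ or $\infty$.

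Classifications of rates are known for minimax regret in finite partial monitoring [3] and for learning curves in classification [4, 13]. We know of no earlier classification of sublogarithmic regret.

Several ingredients are borrowed. The link between consistent testing, countable unions and $F_\sigma$ sets is due to Le Cam and Schwartz [21], Cover [7], and Dembo and Peres [9]. Sample sizes that grow as a tower appear in selection with few adaptive rounds [1]. Lemma 7.1 is the standard change of measure of [11, 18, 19].

For general problems with hidden payoffs, Theorem 1.3 leaves the boundary case $f=L_d$ undecided. We do not treat infinitely many arms.

**Organization of the paper.** Section 2 defines the *depth* of a class of instances. Sections 3 and 4 give matching lower and upper bounds in terms of depth. Section 5 derives the hierarchy, Section 6 treats observed payoffs, and Section 7 treats structured bandits. Section 8 proves Theorem 1.5.

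## 2. Preliminaries

**Problems.** Observations lie in an arbitrary measurable space. An *instance* $\theta$ specifies a distribution $\theta_a$ and a mean payoff $\mu_a(\theta)\in\mathbb R$ for each arm $a\in[k]$. A *problem* is a set $\Theta$ of instances. Payoffs are *observed* if there is a known measurable function $\pi$ such that $\pi(a,\cdot)$ has mean $\mu_a(\theta)$ under $\theta_a$.

An algorithm chooses each arm as a measurable function of the history and a random seed. We imagine the observations drawn in advance, in a table with one i.i.d. row per arm. The $j$-th play of arm $a$ reveals the $j$-th entry of row $a$.

Let $S(\theta)$ be the set of optimal arms, and let $N_a(t)$ count the plays of $a$ in the first $t$ rounds. A *mistake* is a play outside $S(\theta)$. The regret and the expected number of mistakes are
$$R_\theta(t)=\sum_a\Big(\max_b\mu_b(\theta)-\mu_a(\theta)\Big)\mathbb E_\theta N_a(t),\qquad M_\theta(t)=\sum_{a\notin S(\theta)}\mathbb E_\theta N_a(t).$$
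For fixed $\theta$ they agree up to constant factors, so either may be used in Definition 1.1.

**Information.** A class $\Lambda$ has *information at most $\kappa$* if $\sum_a KL(\theta_a;\lambda_a)\le\kappa$ for all $\theta,\lambda\in\Lambda$. A regular problem is thus an increasing union of classes of bounded information. For probability measures $P,Q$ and an event $E$, data processing gives
$$P(E)\ln\frac1{Q(E)}\le KL(P;Q)+\ln2. \tag{1}$$

**Tests.** A *test for arm $b$* reads a fixed number of samples from each arm in a fixed set, and then accepts or rejects. It may be randomized. The test is *sound* for $\Lambda$ if it accepts with probability at most $1/3$ under every $\lambda\in\Lambda$ with $b\notin S(\lambda)$. An instance *passes* the test if, under that instance, it accepts with probability at least $2/3$.

Any two distinct thresholds can be converted into $1/3$ and $2/3$ by repeating the test and thresholding the number of acceptances. We call this *amplification*.

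For a finite family $\mathcal T$ of tests, let
$$D_{\mathcal T,\theta}(W)=\{b:\ \theta\text{ passes a test in }\mathcal T\text{ for }b\text{ that reads only arms in }W\}.$$
This is a finite-sample version of $\partial_\theta$. It is monotone in $W$, so the iterates $D^j_{\mathcal T,\theta}([k])$ decrease. If all tests in $\mathcal T$ are sound for $\Lambda$ and $\theta\in\Lambda$, then $D_{\mathcal T,\theta}(W)\subset S(\theta)$.

**Definition 2.1.** The *depth* of $\Lambda$ is the supremum of the integers $d$ for which some finite family $\mathcal T$, sound for $\Lambda$, satisfies $D^d_{\mathcal T,\theta}([k])\neq\emptyset$ for all $\theta\in\Lambda$. The *rank* of a problem is the largest $d$ such that the problem is an increasing union of countably many classes of depth at least $d$.

A decreasing chain of $k+1$ nonempty subsets of $[k]$ contains two equal consecutive sets. So a family that works for $d=k$ works for every $d$. Hence depth and rank take values in $\{0,\dots,k-1,\infty\}$.

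## 3. Lower bounds via test extraction

We show that an algorithm that beats $L_d$ at a single large horizon yields a family of tests of depth $d+1$.

**Theorem 3.1.** *For every $k$, every integer $d\ge0$ and every $\kappa\ge1$, there are $c,t_0>0$ with the following property. Let $\Lambda$ have information at most $\kappa$. Suppose that for some algorithm and some $t\ge t_0$ we have $M_\theta(t)\le cL_d(t)$ for all $\theta\in\Lambda$. Then $\Lambda$ has depth at least $d+1$.*

*Proof.* Put
$$p=(d+2)^{-k},\qquad\gamma=\frac p{4\kappa},\qquad c=\frac{p\gamma}4,\qquad s_0=\frac tk,\qquad s_{i+1}=\gamma\ln s_i .$$
For large $t$ we have $s_0>\dots>s_d\ge\gamma L_d(t)/2$. Hence $M_\theta(t)\le ps_d/2$ on $\Lambda$.

Sort the arms by how often they are played. Let
$$U_i=\{a:N_a(t)\ge s_i\}\quad(0\le i\le d),\qquad U_{d+1}=[k].$$
Then $\emptyset\ne U_0\subset\dots\subset U_{d+1}$. This random chain takes at most $(d+2)^k$ values. So under each instance, some value has probability at least $p$.

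Fix a value $(U_0,\dots,U_{d+1})$, and let $E$ be the event that it occurs. Fix $i\le d$ and $b\in U_i$.

**Claim.** *There is a test for $b$ that reads only $U_{i+1}$, is sound for $\Lambda$, and is passed by every $\theta\in\Lambda$ with $\mathbb P_\theta(E)\ge p$.*

Suppose $\lambda\in\Lambda$ and $b\notin S(\lambda)$. Then $E$ entails at least $s_i$ mistakes, so
$$\mathbb P_\lambda(E)\le\frac{ps_d}{2s_i}. \tag{2}$$
If $i=d$, read $t$ samples of every arm, simulate the algorithm, and accept if $E$ occurs. The two thresholds are $p/2$ and $p$, so amplification proves the claim.

Now let $i<d$. Let $X$ consist of the seed and the first $t$ entries of the rows in $U_{i+1}$. Let $Y$ consist of the first $\lfloor s_{i+1}\rfloor$ entries of the other rows. The variables $X$ and $Y$ are independent. Together they determine whether $E$ occurs, because $E$ fails as soon as the algorithm requests any other entry. We need a test that looks at $X$ only.

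For $\theta\in\Lambda$ define
$$h_\theta(x)=\mathbb P_\theta\big((x,Y)\in E\big),\qquad A_\theta=\{x:h_\theta(x)\ge p/2\}.$$
The laws of $Y$ under any two instances of $\Lambda$ have divergence at most $\kappa s_{i+1}$. By (1), for all $\theta,\lambda\in\Lambda$ and $x\in A_\theta$,
$$h_\lambda(x)\ge\exp\Big(-\tfrac2p(\kappa s_{i+1}+\ln2)\Big)=4^{-1/p}s_i^{-1/2}. \tag{3}$$

The laws of $X$ under the instances of $\Lambda$ are mutually absolutely continuous, since their divergences are finite. Fix one of these laws. Among all countable unions of sets $A_\theta$, choose a union $A$ of maximal measure. The supremum is attained, by taking the union of a maximizing sequence. Each set $A_\theta\setminus A$ is then null under every instance of $\Lambda$.

The test accepts if $X\in A$. If $\mathbb P_\theta(E)\ge p$, then $\mathbb E_\theta h_\theta(X)\ge p$, and so
$$\mathbb P_\theta(X\in A)\ge\mathbb P_\theta(X\in A_\theta)\ge p/2 .$$
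Now suppose $b\notin S(\lambda)$. Inequality (3) holds throughout $A$. Combining it with (2) and $s_d\le s_{i+1}$ gives
$$\mathbb P_\lambda(X\in A)\le4^{1/p}s_i^{1/2}\,\mathbb P_\lambda(E)\le4^{1/p}\,\frac{\gamma\ln s_i}{\sqrt{s_i}}\le\frac p4$$
for large $t$. Amplification proves the claim.

Let $\mathcal T$ collect these tests over all values of the chain and all $i$ and $b$. This family is finite and sound. Given $\theta\in\Lambda$, take a chain that has probability at least $p$ under $\theta$. Then $D_{\mathcal T,\theta}(U_{i+1})\supset U_i$ for every $i\le d$. Hence $D^{d+1}_{\mathcal T,\theta}([k])\supset U_0\ne\emptyset$. ∎

## 4. Tractability for classes of a given depth

The results of this section need no bound on information.

**Theorem 4.1.** *If $\Lambda$ has depth at least $d$, where $d\le\infty$, then some algorithm satisfies $\sup_{\theta\in\Lambda}M_\theta(t)=O(L_d(t))$.*

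The algorithm is built from two subroutines. Fix a finite family $\mathcal T$ of tests.

**Algorithm 4.2.** The subroutine $\mathtt{CHECK}(W,r)$ takes a nonempty set $W\subset[k]$ and a real number $r\ge1$. It plays the arms of $W$ often enough to run $\lceil18(3r+\ln(1+|\mathcal T|))\rceil$ independent repetitions of each test in $\mathcal T$ that reads only arms in $W$. It plays for at least $r$ rounds in any case. It returns the set of arms $b$ such that one of these tests for $b$ accepts in a majority of its repetitions.

The subroutine $\mathtt{DESCEND}(r)$ starts from $W=[k]$. While $W\ne\emptyset$, it sets $W\leftarrow\mathtt{CHECK}(W,r)$ and then $r\leftarrow e^r$. Every call uses fresh samples.

A call to $\mathtt{CHECK}(W,r)$ lasts between $r$ and $C_{\mathcal T}r$ rounds, for a constant $C_{\mathcal T}\ge1$. We say that the call is *clean* if its output $W'$ satisfies
$$D_{\mathcal T,\theta}(W)\subset W'\subset S(\theta).$$
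By Hoeffding's inequality, a majority of $j$ repetitions errs with probability at most $e^{-j/18}$. So if $\mathcal T$ is sound for $\{\theta\}$, the call is clean with probability at least $1-e^{-3r}$, whatever the past.

For later use, we allow the family used by $\mathtt{CHECK}$ to depend on $r$. Let $q(r)$ be a nondecreasing bound on the length of a call.

**Lemma 4.3.** *Suppose that for all $r\ge r_0$, the family in use is sound for $\{\theta\}$ and $q(r)\le r^2$.*

*(a) For every $r\ge1$, the expected number of mistakes in the entire run of $\mathtt{DESCEND}(r)$ is at most $q(r)+C_0$, where $C_0=r_0\,q(e^{r_0})+1$.*

*(b) If $r\ge r_0$, then with probability at least $1-2e^{-3r}$ all calls in the run are clean.*

*Proof.* The $j$-th call has parameter $r_j$, where $r_1=r$ and $r_{j+1}=e^{r_j}\ge r_j+1$. A union bound gives (b).

For (a), the first call makes at most $q(r)$ mistakes. Call $j+1$ can make a mistake only if call $j$ was not clean. If $r_j\ge r_0$, the expected number of mistakes in call $j+1$ is therefore at most $e^{-3r_j}r_{j+1}^2=e^{-r_j}$. These terms sum to less than $1$. At most $r_0$ indices $j$ have $r_j<r_0$, and for each of them call $j+1$ lasts at most $q(e^{r_0})$ rounds. ∎

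*Proof of Theorem 4.1.* Take a family $\mathcal T$ that witnesses the depth. Lemma 4.3 applies to all $\theta\in\Lambda$, with $q(r)=C_{\mathcal T}r$ and $r_0=C_{\mathcal T}$. In phase $i=1,2,\dots$ the algorithm runs $\mathtt{DESCEND}(2^i)$. A phase may last forever.

Suppose all calls in phase $i$ are clean. By monotonicity, the output of the $j$-th call contains $D^j_{\mathcal T,\theta}([k])$. If $d=\infty$, the phase never ends. If $d<\infty$, then call $d+1$ takes place and lasts at least $\exp^{(d)}(2^i)$ rounds, where $\exp^{(d)}$ is the $d$-fold exponential.

Let $I$ be the least $i\ge1$ with $2^i\ge\max\{r_0,L_d(t)\}$. For finite $d$ we have $\exp^{(d)}(L_d(t))\ge t$. So in both cases, a phase $i\ge I$ with only clean calls lasts at least $t$ rounds. Hence, for $i\ge I$, phase $i+1$ starts within the first $t$ rounds with probability at most $2e^{-3\cdot2^i}$. It follows that
$$M_\theta(t)\le\sum_{i\le I}(C_{\mathcal T}2^i+C_0)+\sum_{i\ge I}2e^{-3\cdot2^i}(C_{\mathcal T}2^{i+1}+C_0)=O(2^I)=O(L_d(t)).\qquad∎$$

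To get bounded regret on an increasing union of classes, we must change the family of tests without restarting the descent. This is possible when the same set of arms vouches for itself under all the families.

**Lemma 4.4.** *Let $\Theta=\bigcup_n\Theta_n$ be an increasing union, and let $\mathcal T_n$ be a finite family that is sound for $\Theta_n$. Call $\theta$ stable if $D_{\mathcal T_n,\theta}(S(\theta))=S(\theta)$ for all large $n$. The families used by $\mathtt{CHECK}$ can be chosen so that:*

*(a) for every $\theta\in\Theta$, $\mathtt{DESCEND}(r)$ makes $O_\theta(r^2)$ mistakes in expectation;*

*(b) for every stable $\theta$ and all large $r$, it terminates with probability at most $2e^{-3r}$.*

*Consequently, running $\mathtt{DESCEND}(2^i)$ for $i=1,2,\dots$ gives bounded regret on every stable instance.*

*Proof.* Let $C_n=\max_{m\le n}C_{\mathcal T_m}$. At parameter $r$, use the family $\mathcal T_{n(r)}$, where $n(r)$ is the largest $n\le r$ with $C_n\le r$, or $1$ if there is none. Then $n(r)\to\infty$, and we may take $q(r)=r\max\{C_1,r\}$. So Lemma 4.3 applies to each $\theta$ with some $r_0=r_0(\theta)$. This gives (a).

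If $\theta$ is stable and $r$ is large, a clean call on any set $W\supset S(\theta)$ returns $S(\theta)$. A run with only clean calls therefore never ends, which gives (b).

Finally, the total expected number of mistakes on a stable instance is at most $O_\theta(1)+\sum_i2e^{-3\cdot2^i}O_\theta(4^{i+1})<\infty$. ∎

## 5. The hierarchy: proofs of Theorems 1.3 and 1.6

Theorems 3.1 and 4.1 already give a minimax classification. On a class of bounded information and finite depth $d$, the minimax expected number of mistakes is of order exactly $L_d(t)$. If the depth is infinite, it is bounded. We now pass to instance-specific rates.

*Proof of the bounds in Theorem 1.3.* Let $d$ be the rank of $\Theta$, and write $\Theta$ as an increasing union of classes $\Theta_n$ of depth at least $d$. Theorem 4.1 gives algorithms $\mathcal A_n$ with $M_\theta(t)\le K_nL_d(t)$ on $\Theta_n$.

Given $f\in\omega(L_d)$, choose times $0=T_1<T_2<\cdots$ such that
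$$f(t)\ge(K_1+\dots+K_n)L_d(t)\qquad\text{for all }n\ge2\text{ and }t\ge T_n .$$
Run a fresh copy of $\mathcal A_n$ in rounds $T_n+1,\dots,T_{n+1}$. For $\theta\in\Theta_m$ and large $t$, this gives $M_\theta(t)\le T_m+f(t)$.

For the lower bound, let $d<\infty$. Suppose some algorithm shows $f$-tractability, where $\liminf f/L_d=0$. By regularity, $\Theta$ is an increasing union of classes $\Lambda_n$ of bounded information. The classes
$$\Theta'_n=\{\theta\in\Lambda_n:\ M_\theta(t)\le nf(t)\text{ for all }t\ge n\}$$
also increase to $\Theta$. For each $n$ and each $c>0$, there are arbitrarily large $t$ with $nf(t)\le cL_d(t)$. So Theorem 3.1 shows that every $\Theta'_n$ has depth at least $d+1$. This contradicts the maximality of $d$. ∎

*Proof of Theorem 1.6.* Fix $\theta\in\Theta$. For each pair $(W,b)$ with $b\notin\partial_\theta(W)$, choose an instance that agrees with $\theta$ on $W$ and in which $b$ is suboptimal. In any increasing union equal to $\Theta$, some class contains $\theta$ and these finitely many witnesses.

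A test that reads only $W$ cannot distinguish $\theta$ from the corresponding witness. So every family $\mathcal T$ that is sound for this class has $D_{\mathcal T,\theta}(W)\subset\partial_\theta(W)$ for all $W$. Iterating shows that the rank of $\Theta$ is at most the rank of $\theta$.

Conversely, let $d$ be the smallest rank of an instance. We show that every compact $\Lambda\subset\Theta$ has depth at least $d$. By Definition 2.1 and Theorem 4.1, this completes the proof.

Fix $\theta\in\Lambda$ and a pair $(W,b)$ with $b\in\partial_\theta(W)$. The set $F=\{\lambda\in\Lambda:b\notin S(\lambda)\}$ is compact, and each of its members differs from $\theta$ on some arm of $W$. Hence $F$ is covered by the open sets
$$\{\lambda:\lambda_a(Z)<\theta_a(Z)-2\varepsilon\},$$
where $a\in W$, $Z$ is an event and $\varepsilon>0$. Take a finite subcover, and let $\varepsilon$ be the smallest value occurring in it.

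Consider the test that accepts if, for every pair $(a,Z)$ in the subcover, the empirical frequency of $Z$ on arm $a$ exceeds $\theta_a(Z)-\varepsilon$. With enough samples, this test is sound for $\Lambda$ and accepts with probability greater than $2/3$ under $\theta$. Its acceptance probability is continuous in total variation, so all instances near $\theta$ pass it.

Collecting these tests over all pairs $(W,b)$ gives a finite family $\mathcal T_\theta$. For all $\theta'$ in a neighborhood of $\theta$ and all $W$, it satisfies $D_{\mathcal T_\theta,\theta'}(W)\supset\partial_\theta(W)$. Cover $\Lambda$ by finitely many such neighborhoods. The union of their families witnesses depth at least $d$. ∎

**All ranks occur.** Let $k\ge2$, and take $k$ instances. In instance $j$, arm $j$ has payoff $0$ and all other arms have payoff $1$. Payoffs are hidden. Every arm emits a Bernoulli$(1/3)$ signal, except that in instance $j<k$, arm $j+1$ emits a Bernoulli$(2/3)$ signal. Thus each arm is monitored by the next one, and the last arm is not monitored.

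In instance $j<k$, the optimal arm $j+1$ identifies the instance, so the rank is infinite. In instance $k$, the derivative is $\partial(W)=\{j<k:j+1\in W\}$. Hence $\partial^i([k])=\{1,\dots,k-i\}$, and the rank is $k-1$. By Theorem 1.6, the optimal regret is of order $L_{k-1}(t)$.

Adding uninformative arms that are never optimal does not change the rank. This gives all ranks $1,\dots,k-1$ with $k$ arms. Two indistinguishable instances with disjoint optimal sets give rank $0$, and a single instance gives rank $\infty$. This completes the proof of Theorem 1.3.

## 6. Observed payoffs: proof of Theorem 1.4

Let $\Lambda_n$ consist of the instances in which every payoff has variance at most $n$ and every suboptimal arm is worse than the best by at least $1/n$. These classes increase to $\Theta$. By Chebyshev's inequality, a fixed number of samples estimates all mean payoffs to within less than $1/(4n)$ with probability at least $5/6$, uniformly on $\Lambda_n$.

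Consider the test that accepts arm $b$ if its sample mean is within $1/(2n)$ of the largest sample mean. It is sound for $\Lambda_n$, and it is passed whenever $b$ is optimal. So the rank is at least $1$.

Suppose the rank is at least $2$. Write $\Theta$ as an increasing union of classes $\Theta_n$ of depth at least $2$, witnessed by families $\mathcal S_n$. Intersecting with $\Lambda_n$, we may assume $\Theta_n\subset\Lambda_n$. For $\theta\in\Theta_n$, the first iterate $D_{\mathcal S_n,\theta}([k])$ lies in $S(\theta)$, and the second is nonempty. So $\theta$ passes a test in $\mathcal S_n$, for some $b\in S(\theta)$, that reads only arms in $S(\theta)$.

For each test $\tau\in\mathcal S_n$, say for arm $b$, and each arm $a$, define a new test for $a$. It accepts if both of the following hold:

- $\tau$, amplified to error $1/6$, accepts;
- the sample mean payoff of $a$ exceeds that of $b$ minus $1/(2n)$.

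Let $\mathcal T_n$ be the family of these tests.

This family is sound for $\Theta_n$. Indeed, let $a$ be suboptimal. If $b$ is also suboptimal, the first condition fails with probability at least $5/6$. If $b$ is optimal, the second condition does.

Now let $\theta\in\Theta_n$ and $a\in S(\theta)$. The test for $a$ built from the test that $\theta$ passes reads only arms in $S(\theta)$. It accepts with probability at least $2/3$. Thus every instance is stable, and Lemma 4.4 shows that the problem is $1$-tractable. ∎

## 7. Structured bandits: proofs of Theorems 1.2 and 1.7

In this section $\theta\in\mathbb R^k$ is a vector of means, and the observation is the payoff.

Any algorithm can be run on any $\theta\in\mathbb R^k$. With standard Gaussian noise, the laws of the first $t$ rounds under $\theta$ and $\lambda$ have divergence $\frac12\sum_a\mathbb E_\theta N_a(t)(\theta_a-\lambda_a)^2$ [20, Lemma 15.1]. By Pinsker's inequality, $R_\theta(t)$ is therefore continuous in $\theta$ for each $t$.

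**Lemma 7.1.** *Let the noise be standard Gaussian, and let $\lambda$ witness that $\theta$ is hard. If $R_\lambda(t)=O(\sqrt t)$, then $R_\theta(t)=\Omega(\ln t)$.*

*Proof.* The sets $S(\theta)$ and $S(\lambda)$ are disjoint. Let $E$ be the event that at least $t/2$ of the first $t$ plays lie in $S(\theta)$, and let $\kappa=\|\theta-\lambda\|_\infty^2/2$. The Bretagnolle–Huber inequality [20, Theorem 14.2] states that $P(E^c)+Q(E)\ge\frac12e^{-KL(P;Q)}$. Hence
$$\frac{2(M_\theta(t)+M_\lambda(t))}t\ \ge\ \mathbb P_\theta(E^c)+\mathbb P_\lambda(E)\ \ge\ \tfrac12e^{-\kappa M_\theta(t)} .$$
So either $M_\theta(t)\ge\sqrt t$ or $\kappa M_\theta(t)\ge\frac12\ln t-O(1)$. ∎

Let $Q_n$ be the set of vectors in which every gap $\max_b\theta_b-\theta_a$ is either $0$ or at least $1/n$. This set is closed, and $S(\cdot)$ is locally constant on it. Every σ-compact $\Theta$ is an increasing union of compact sets $\Theta_n\subset Q_n$. We fix such a representation.

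**Lemma 7.2.** *Let $Z\subset\Theta$ be σ-compact subsets of $\mathbb R^k$, and suppose no point of $Z$ is hard in $\Theta$. Then some algorithm has regret $O_\theta(\ln t)$ on $\Theta$ and bounded regret on $Z$, for arbitrary $1$-sub-Gaussian noise.*

*Proof.* Write $Z$ as an increasing union of compact sets $Z_n\subset\Theta_n$. The pairs $(\theta,\lambda)\in Z_n\times\Theta_n$ with $S(\theta)\not\subset S(\lambda)$ form a compact set. No such pair agrees on $S(\theta)$, since otherwise $\theta$ would be hard. So there is $\varepsilon_n>0$ such that each such pair differs by at least $\varepsilon_n$ on some arm of $S(\theta)$.

For each set $S\subset[k]$ and each $b\in S$, define a test for $b$ that reads $S$. It accepts if there is some $\theta\in Z_n$ with $S(\theta)=S$ such that every sample mean on $S$ is within less than $\varepsilon_n/2$ of the corresponding coordinate of $\theta$.

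With enough samples, these tests are sound for all instances with means in $\Theta_n$. An instance with means $\theta\in Z_n$ passes all the tests with $S=S(\theta)$. So all instances with means in $Z$ are stable in the sense of Lemma 4.4.

Phase $i$ of the algorithm runs $\mathtt{DESCEND}(2^i)$. If that terminates, the phase continues with a fresh copy of UCB for $\lceil\exp(4^i)\rceil$ rounds. UCB has regret $O_\theta(\ln T)$ over $T$ rounds under $1$-sub-Gaussian noise [20, Theorem 8.1]. So each of the two parts of phase $i$, if reached, has expected regret $O_\theta(4^i)$.

A phase $i\ge2$ starts by round $t$ only if $4^{i-1}\le\ln t$. The regret is therefore $O_\theta(\ln t)$. On a stable instance and for large $i$, both the UCB run of phase $i$ and phase $i+1$ are reached with probability at most $2e^{-3\cdot2^i}$. So the regret on such an instance is bounded. ∎

*Proof of Theorem 1.2.* If $\Theta$ lies in a σ-compact set $\bar\Theta$ with no hard instance, apply Lemma 7.2 with both sets equal to $\bar\Theta$. This gives $1$-tractability.

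Conversely, suppose some algorithm shows $f$-tractability under Gaussian noise, with $f\in o(\ln t)$. Define
$$\bar\Theta=\bigcup_n\big\{\theta\in\mathbb R^k:\ \|\theta\|_\infty\le n,\ \ R_\theta(t)\le nf(t)\text{ for all }t\ge n\big\}.$$
This set contains $\Theta$, and it is σ-compact by continuity. The regret is $o(\ln t)$ throughout $\bar\Theta$. So by Lemma 7.1, no instance is hard in $\bar\Theta$. ∎

**Example.** Let $\Theta$ consist of the points $(x,-1)$ for irrational $x\in[0,1]$ and the points $(x,2)$ for rational $x\in[0,1]$. No instance is hard in $\Theta$. But the irrationals in $[0,1]$ are not σ-compact. So every σ-compact superset of $\Theta$ contains a point $(x,-1)$ with $x\in[0,1]$ rational, and that point is hard in the superset. The optimal regret is therefore logarithmic.

*Proof of Theorem 1.7.* Fix an algorithm with regret $O_\theta(\ln t)$ on $\Theta$. Let $B$ be the set of instances in $\Theta$ on which its regret is bounded. By continuity, $B$ is σ-compact. By Lemma 7.1, it is disjoint from $H$. Together with Lemma 7.2, this proves (a).

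If there is no perfect set as in (b), then Lemma 1.8 shows that each $\Theta_n\setminus H$ is σ-compact. So (a) applies to $G=\Theta\setminus H$.

Now suppose such a set $P$ exists. The pairs $(\theta,\lambda)\in\Theta_n^2$ that agree on $S(\theta)$ and have disjoint optimal sets form a compact set. Projecting to the first coordinate and taking the union over $n$ shows that $H$ is σ-compact.

Thus $H\cap P$ and $B\cap P$ are both σ-compact, and each has a dense complement in $P$. Hence both are meager in $P$. By Baire's theorem, a dense set of instances in $P$ lies in neither. These instances are not hard, yet the algorithm has unbounded regret on them. ∎

## 8. Boundary of the hierarchy: proof of Theorem 1.5

Arm 1 always pays $1/2$ and reveals nothing. Arm 2 reveals an integer $Y\ge0$, and pays $1$ if $Y=0$ and $0$ otherwise. The two instances $\theta$ and $\lambda$ are defined by
$$\mathbb P_\theta(Y\ge y)=\tfrac34y^{-\alpha},\qquad\mathbb P_\lambda(Y=y)=e^{-y}\,\mathbb P_\theta(Y=y)\qquad(y=1,2,\dots).$$
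Then $\mathbb P_\theta(Y=0)=1/4$ and $\mathbb P_\lambda(Y=0)\ge1-3/(4e)>1/2$. So arm 1 is optimal under $\theta$, and arm 2 is optimal under $\lambda$. The divergence $KL(\theta_2;\lambda_2)$ is infinite.

**Algorithmic result.** In round $s$, play arm 2 unless some earlier observation exceeds $3\ln s$. Under $\lambda$, the probability of a mistake in round $s$ is at most $s\cdot s^{-3}$, which is summable. Under $\theta$, once an observation exceeds $3\ln t$, there are no further mistakes through round $t$. Hence
$$M_\theta(t)\le1/\mathbb P_\theta(Y>3\ln t)=O((\ln t)^\alpha).$$

**Lower bound.** Suppose $M_\theta(t)=o((\ln t)^\alpha)$. Put $\ell=\frac12\ln t$ and $n=\lceil4M_\theta(t)\rceil+1$. Let $Y_1,\dots,Y_n$ be the first entries of row 2, and let $E$ be the event that $N_2(t)\le n$ and $\sum_{i\le n}Y_i<\ell$.

We have $\mathbb E_\theta\min\{Y,\ell\}=O(\ell^{1-\alpha})$. Markov's inequality therefore gives
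$$\mathbb P_\theta(E^c)\le\tfrac14+O(n\ell^{-\alpha})\le\tfrac12$$
for large $t$. The event $E$ depends only on the seed and $Y_1,\dots,Y_n$. On $E$, the likelihood ratio of $\lambda$ to $\theta$ for these entries is at least $e^{-\ell}$. Hence $\mathbb P_\lambda(E)\ge1/(2\sqrt t)$, and
$$M_\lambda(t)\ge\frac{t-n}{2\sqrt t}=\Omega(\sqrt t).$$
So no algorithm has regret $o((\ln t)^\alpha)$ on both instances. ∎

## References

1. A. Agarwal, S. Agarwal, S. Assadi and S. Khanna. Learning with limited rounds of adaptivity: coin tossing, multi-armed bandits, and ranking from pairwise comparisons. *COLT*, 2017.
2. R. Agrawal, D. Teneketzis and V. Anantharam. Asymptotically efficient adaptive allocation schemes for controlled Markov chains: finite parameter space. *IEEE Trans. Automat. Control* 34, 1989.
3. G. Bartók, D. P. Foster, D. Pál, A. Rakhlin and Cs. Szepesvári. Partial monitoring: classification, regret bounds, and algorithms. *Math. Oper. Res.* 39, 2014.
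4. O. Bousquet, S. Hanneke, S. Moran, R. van Handel and A. Yehudayoff. A theory of universal learning. *STOC*, 2021.
5. S. Bubeck, V. Perchet and P. Rigollet. Bounded regret in stochastic multi-armed bandits. *COLT*, 2013.
6. R. Combes, S. Magureanu and A. Proutiere. Minimal exploration in structured stochastic bandits. *NIPS*, 2017.
7. T. Cover. On determining the irrationality of the mean of a random variable. *Ann. Statist.* 1, 1973.
8. R. Degenne, H. Shao and W. Koolen. Structure adaptive algorithms for stochastic bandits. *ICML*, 2020.
9. A. Dembo and Y. Peres. A topological criterion for hypothesis testing. *Ann. Statist.* 22, 1994.
10. K. Dong and T. Ma. Asymptotic instance-optimal algorithms for interactive decision making. *ICLR*, 2023.
11. T. Graves and T. L. Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM J. Control Optim.* 35, 1997.
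12. S. Gupta, S. Chaudhari, S. Mukherjee, G. Joshi and O. Yağan. A unified approach to translate classical bandit algorithms to the structured bandit setting. arXiv:1810.08164.
13. S. Hanneke and S. Moran. A theory of universal agnostic learning. arXiv:2601.20961.
14. K.-S. Jun and C. Zhang. Crush optimism with pessimism: structured bandits beyond asymptotic optimality. *NeurIPS*, 2020.
15. A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
16. R. Kleinberg and A. Slivkins. Sharp dichotomies for regret minimization in metric spaces. *SODA*, 2010.
17. J. Komiyama, J. Honda and H. Nakagawa. Regret lower bound and optimal algorithm in finite stochastic partial monitoring. *NIPS*, 2015.
18. T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.* 6, 1985.
19. T. Lattimore and R. Munos. Bounded regret for finite-armed structured bandits. *NIPS*, 2014. arXiv:1411.2919.
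20. T. Lattimore and Cs. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
21. L. Le Cam and L. Schwartz. A necessary and sufficient condition for the existence of consistent estimates. *Ann. Math. Statist.* 31, 1960.
22. A. Tirinzoni, A. Lazaric and M. Restelli. A novel confidence-based algorithm for structured bandits. *AISTATS*, 2020.
23. A. Wagenmaker and D. J. Foster. Instance-optimality in interactive decision making: toward a non-asymptotic theory. *COLT*, 2023.

## Appendix A: The topological dichotomy: proof of Lemma 1.8

Define closed sets by transfinite recursion. Let $X_0=X$ and
$$X_{\beta+1}=\overline{X_\beta\cap H}\ \cap\ \overline{X_\beta\setminus H},$$
and take intersections at limit ordinals. The sequence decreases. Since $X$ has a countable base, it stabilizes at a countable ordinal $\beta_0$.

Both $H$ and its complement are dense in $X_{\beta_0}$. In particular, $X_{\beta_0}$ has no isolated point. If it is nonempty, it is the required perfect set.

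Suppose it is empty. Then each $x\in X\setminus H$ lies in $X_\beta\setminus X_{\beta+1}$ for some $\beta<\beta_0$. Since $x\in X_\beta\setminus H$, this forces $x\notin\overline{X_\beta\cap H}$. Therefore
$$X\setminus H=\bigcup_{\beta<\beta_0}\big(X_\beta\setminus\overline{X_\beta\cap H}\big).$$
This is a countable union. Each term is an open subset of a compact metric space, and so is σ-compact. ∎
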